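# Decomposing $K_{t,t,t}$-free covers into independent transversals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cambie and Kang proved that a bipartite correspondence cover with maximum degree $D$ and parts of size $(1+o(1))D/\log D$ has an independent transversal. We prove that the same part size suffices for every $K_{t,t,t}$-free cover, and that the whole cover then decomposes into independent transversals. If a vertex may have $\mu=o(D)$ neighbours in each part, then parts of size $(1+o(1))D/\log(D/\mu)$ suffice. This is optimal up to a factor $2$. The case $t=\mu=1$ already contains the strong form of the Cambie–Kang conjecture on triangle-free covers.

## 1. Introduction

Graphs are finite and logarithms are natural. A *partitioned graph* is a graph $H$ whose vertex set is partitioned into independent sets, called *parts*. An *independent transversal* is an independent set with exactly one vertex in each part. The *local degree* is the largest number of neighbours that a vertex has in one part.

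A *correspondence cover* of a graph $G$ is a partitioned graph of local degree at most $1$ whose parts are indexed by $V(G)$, with edges only between parts indexed by adjacent vertices.

### Previous results

Cambie and Kang [CK] proved that a correspondence cover $H$ of a bipartite graph has an independent transversal if $\Delta(H)\le D$ and the parts have size $(1+o(1))D/\log D$. They conjectured the same for triangle-free $G$ [CK, Conjecture 4], and suggested the stronger version in which only $H$ is triangle-free. The strongest related results I know are the following.

* **Forbidden subgraphs in the cover.** Anderson, Bernshteyn and Dhawan found one independent transversal with leading constant $1$ when $H$ is $K_{t,t}$-free [ABD1], and with constant $4$ when $H$ is $K_{1,t,t}$-free [ABD2].
* **Decompositions.** For bipartite $G$, Zhang [Z] decomposed $H$ into independent transversals with constant $1$ and an explicit error term. This proved a conjecture of Cambie, Cames van Batenburg, Davies and Kang [CCDK].
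* **Colouring bounds in terms of $\Delta=\Delta(G)$.** Molloy [M] and Bernshteyn [B] obtained constant $1$ for list and correspondence colouring of triangle-free graphs. As reported in [DTY], Davies and Tan obtained constant $1$ for correspondence colouring of $K_{1,t,t}$-free graphs. Deng, Tang and Yang [DTY] obtained constant $1$ for *ordinary* colouring of $K_{t,t,t}$-free graphs, proving a conjecture of Dhawan, Janzer and Methuku. For any forbidden subgraph $F$, the correspondence chromatic number is $O_F(\Delta/\log\Delta)$ [O].

### New results

**Theorem 1.** *For every integer $t\ge1$ and every $\varepsilon>0$ there is $\rho_0$ such that the following holds whenever $\mu\ge1$ and $D\ge\rho_0\mu$. Let $H$ be a $K_{t,t,t}$-free partitioned graph with maximum degree at most $D$ and local degree at most $\mu$, all of whose parts have the same size*
$$k\ge(1+\varepsilon)\frac{D}{\log(D/\mu)}.$$
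*Then $V(H)$ can be partitioned into $k$ independent transversals.*

The *correspondence packing number* $\chi_c^\star(G)$ is the least $k$ such that every correspondence cover of $G$ with parts of size $k$ has such a partition. It is at least the ordinary, list and correspondence chromatic numbers.

**Corollary 2.** *Fix a $3$-colourable graph $F$.*

1. *Every $F$-free correspondence cover with maximum degree $D$ and parts of size at least $(1+o(1))D/\log D$ has an independent transversal. In particular, both forms of the Cambie–Kang conjecture hold.*
2. *Every $F$-free graph $G$ of maximum degree $\Delta$ satisfies $\chi_c^\star(G)\le(1+o(1))\Delta/\log\Delta$.*

*Proof.* Choose $t$ with $F\subseteq K_{t,t,t}$ and take $\mu=1$, shrinking the parts to a common size for the first assertion. A cover of a $K_{t,t,t}$-free graph is $K_{t,t,t}$-free: any two vertices of a copy in the cover have a common neighbour, so they lie in different parts. ∎

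Theorem 1 thus weakens both structural hypotheses of the Cambie–Kang theorem and strengthens its conclusion, with the same constant. To my knowledge, the decomposition is new even for covers of triangle-free graphs. For general $K_{t,t,t}$, constant $1$ is new even for a single list colouring. I know the Davies–Tan theorem only through [DTY], and it may overlap with the case $F\subseteq K_{1,t,t}$ of Corollary 2(1).

**Sharpness.** Cover $K_{n,n}$ using parts of size $m=\lfloor n/(2\log n)\rfloor$ and independent random perfect matchings. The expected number of independent transversals is $m^{2n}(1-1/m)^{n^2}<1$. Take a cover with none and replace each vertex by $\mu$ twins. The result is bipartite, has degree $D=\mu n$, local degree $\mu$ and parts of size $(\frac12-o(1))D/\log(D/\mu)$, and has no independent transversal. We do not close this standard factor-$2$ gap, and we do not treat the asymmetric conditions of [CK].

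**Method.** We run a nibble with martingale weights, following Johansson (see [MR]). Each object has a *lifetime*, bounded by a convex function of its weighted degree, so that fluctuations of the degree cost nothing on average. This use of convexity is inspired by Shearer's argument and its weighted form due to Martinsson and Steiner [MS]. Triangles are handled by Lemma 6, which lets each selected object spare a few of its neighbours. The resulting conflicts are repaired from a reserve. As in [CCDK], Hall's theorem completes the decomposition.

## 2. A reduction and two inequalities

We use the symmetric local lemma: events of probability at most $p$, each mutually independent of all but $d$ others, can be avoided simultaneously if $ep(d+1)\le1$.

Most of the paper proves the following case of Theorem 1.

**Proposition 3.** *Fix $t$ and $\varepsilon$, and let $D$ be sufficiently large. Let $H$ be a $K_{t,t,t}$-free partitioned graph with maximum degree at most $D$, local degree at most $(\log D)^4$, and parts of size $k$, where $(1+\varepsilon)D/\log D\le k\le D$. Then $V(H)$ can be partitioned into independent transversals.*

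*Proof of Theorem 1 from Proposition 3.* We use the random halving of Loh and Sudakov [LS]. Put $\rho=D/\mu$ and $k_0=\lceil(1+\varepsilon)D/\log\rho\rceil$. Write $k$ as a sum of integers in $[k_0,2k_0]$ and split all parts accordingly. Treating the resulting induced subgraphs separately, we may assume $\mu\le k\le D$.

Suppose $\mu>(\log D)^4$, and put $\theta=\mu^{-1/3}$. Split each part independently and uniformly into sets of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. This gives two induced partitioned subgraphs. A vertex enters a specified one with probability at most $1/2+\theta/4$.

Let $m\ge\mu$. By Hoeffding's inequality, which also holds for sampling without replacement, a set of at most $m$ vertices has more than $(1+\theta)m/2$ members in that subgraph with probability at most
$$\exp(-\theta^2m/8)\le\exp\big(-(\log D)^{4/3}/8\big).$$
Apply this to all neighbourhoods and their nonempty intersections with parts. Each event depends on $D^{O(1)}$ others. The local lemma gives a split in which both subgraphs have parameters
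$$D'=(1+\theta)D/2,\qquad \mu'=(1+\theta)\mu/2,\qquad (1-\theta)k/2\le k'\le D'.$$

Repeat in both subgraphs until $\mu\le(\log D)^4$. Throughout, $D/\mu=\rho$ and $D\ge\rho$. The successive values of $\theta$ grow geometrically and are at most $(\log\rho)^{-4/3}$, so their sum tends to $0$ as $\rho\to\infty$. Hence
$$k/D\ge(1+\varepsilon/2)/\log\rho\ge(1+\varepsilon/2)/\log D$$
at every stage, and in particular $k\ge\mu$. Apply Proposition 3, with $\varepsilon/2$, to each final subgraph. ∎

In the next two lemmas, the $\xi_z$ are independent indicator variables. Write $\partial_zf$ for the largest change in a function $f$ caused by changing only $\xi_z$.

**Lemma 4.** *If $\mathbb E\xi_z\le\pi_z$ and $\partial_zf\le C$ for all $z$, then for $u>0$,*
$$\mathbb P(|f-\mathbb Ef|\ge u)\le2\exp\left(-\frac{u^2}{2C(u+\sum_z\pi_z\partial_zf)}\right).$$

*Proof.* The Doob martingale has increments at most $C$ and total conditional variance at most $v=\sum_z\pi_z(\partial_zf)^2$. Freedman's inequality [F] bounds the probability by $2\exp(-u^2/(2v+2Cu))$. ∎

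**Lemma 5** (cf. [JOR]). *Let $Y$ be a polynomial of degree at most $3$ in the $\xi_z$ with nonnegative coefficients, and let $s$ be a positive integer. Suppose that $Y$ has expectation at most $m$ whenever at most $3s$ variables are set to $1$. Then $\mathbb P(Y>em)\le e^{-s}$.*

*Proof.* For $j<s$, each monomial of $Y^j$ is the indicator that some set of at most $3s$ variables all equal $1$. Thus $\mathbb EY^{j+1}\le m\,\mathbb EY^j$. Apply Markov's inequality to $Y^s$. ∎

## 3. Controlling triangles

For a weight function $q$, write $q(S)=\sum_{x\in S}q(x)$.

**Lemma 6.** *Let $\Lambda\ge1$, $0<h\le1$ and $B=\lceil2t\Lambda^4/h^2\rceil$. Suppose a $K_{t,t,t}$-free graph has vertex weights $0<q(x)\le q_0$, with $q(N(x))\le\Lambda$ for all $x$ and $t^2q_0<B^{-t(t+1)}$. Then there are sets $N^*(x)\subseteq N(x)$ such that:*

*(a) each vertex lies in $N(x)\setminus N^*(x)$ for fewer than $B$ vertices $x$;*

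*(b) for every $x$,* $\displaystyle\sum_{y\in N(x)}q(y)\,q(N(y)\cap N^*(x))\le h$.

*Proof.* Put $\vartheta=h^2/\Lambda^2$. For adjacent $z,x$, define
$$m(z,x)=\sum_{y\in N(z)\cap N(x)}q(y)\,q(N(y)\cap N(x)),$$
and let $N^*(x)=\{z\in N(x):m(z,x)\le\vartheta\}$.

Fix $x$ and put $g(y)=q(N(y)\cap N^*(x))$. Then
$$\sum_{y\in N(x)}q(y)g(y)^2\le\sum_{y\in N(x)}q(y)g(y)\,q(N(y)\cap N(x))=\sum_{z\in N^*(x)}q(z)m(z,x)\le\Lambda\vartheta.$$
The Cauchy–Schwarz inequality gives (b).

For (a), suppose $z$ has $B$ neighbours $x$ with $m(z,x)>\vartheta$. Give each pair $(y,v)$ with $y\in N(z)$ and $v\in N(y)$ the weight $q(y)q(v)$. The total weight is at most $\Lambda^2$. Say that $x$ *covers* the pair if $y,v\in N(x)$.

Each of our $B$ vertices covers weight more than $\vartheta$. Pairs covered fewer than $t$ times contribute at most $t\Lambda^2\le B\vartheta/2$ to the sum of these weights. So the pairs covered at least $t$ times have weight at least $\vartheta/2$. Hence some $t$ of the vertices have a common neighbourhood $C$ with
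$$\sum_{y\in C}q(y)\,q(N(y)\cap C)\ge\frac{\vartheta}{2B^t}\ge\Lambda^2B^{-t-1}.\tag{1}$$

The set $C$ induces a $K_{t,t}$-free graph, and $q(C)\le\Lambda$. We count $t$-tuples as in the Kővári–Sós–Turán theorem. Any $t$ distinct vertices of $C$ have at most $t-1$ common neighbours in $C$. Tuples with a repeated entry have total product weight at most $\binom t2q_0\Lambda^{t-1}$. Therefore
$$\sum_{y\in C}q(y)\,q(N(y)\cap C)^t\le(t-1)q_0\Lambda^t+\binom t2q_0\Lambda^t\le t^2q_0\Lambda^t.$$
By Hölder's inequality, the left side of (1) is at most $\Lambda^2(t^2q_0)^{1/t}<\Lambda^2B^{-t-1}$, a contradiction. ∎

## 4. Setting up the proof of Proposition 3

Fix $0<\delta<1/4$ with $(1+\delta)^2\le(1+\varepsilon)(1-4\delta)$. Put
$$\ell=\log D,\quad \lambda=D^{-\delta},\quad \Lambda=\ell/\delta,\quad K=\ell^{14},\quad h=K^{-9},$$
$$\eta=h^2K^7,\quad R=\lceil1/(\delta h)\rceil,\quad B=\lceil4t\Lambda^4/h^2\rceil.$$
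Note that $R\eta=O(K^{-2})$. Implicit constants depend only on $t$ and $\varepsilon$. We write $\tilde O(f)$ for a quantity bounded by $\ell^{O(1)}f$. Thus $K,1/h,R,B$ are all $\tilde O(1)$, whereas $\tilde O(\lambda)$ is smaller than every fixed power of $1/\ell$.

### Blocks and tokens

For each part $V$, form the $k\times k$ grid $V\times[k]$, called a *block*. Its rows and columns are *lines*. Put two *tokens* in each cell, one *main* and one *reserve*. Tokens in cells $(v,j)$ and $(v',j')$ are adjacent if $vv'\in E(H)$ and $j=j'$.

The token graph is $K_{2t,2t,2t}$-free and has no edges inside a block. A token has at most $D$ neighbours of each type, and at most $2\ell^4$ neighbours in any block.

It suffices to find an independent set of tokens meeting every line exactly once. Its tokens with second coordinate $j$ then give the $j$th transversal.

Write $x\approx y$ if $x$ and $y$ are adjacent or share a line; this includes $x=y$. If $x$ lies on the line $L$, let $L^x$ be the other line through $x$.

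A *test set of order $a$* is a subgrid formed by any $a$ rows and $a$ columns of a block. Lines also count as test sets of order $1$. Write $|Q|$ for the number of cells in a test set $Q$. A block has at most $3k^{2a}$ test sets of order $a$, each covered by $a$ lines.

**Use of the local lemma.** In each random experiment below, the bad events belonging to a block have total probability at most $D^{O(1)}e^{-\ell^2}$. They are determined by independent choices in blocks within distance $3$, where two blocks are adjacent if an edge joins them. Each block is adjacent to at most $D^2$ others. So the local lemma avoids all the bad events simultaneously.

### The state

We perform $R$ rounds. Initially all tokens are *live*. Each round *activates* some live main tokens and permanently discards some tokens. Sums and weights of sets refer only to live tokens, and $N(x)$ is the set of live neighbours of $x$.

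A line is *closed* if it contains an activated token, and *open* otherwise. Main tokens on closed lines are always discarded.

An activated token $z$ is *spoiled* if $z\approx z'$ for some $z'\ne z$ activated in the same or a later round. Put $\sigma_L=1$ if $L$ contains a spoiled token, and $\sigma_L=0$ otherwise. The unspoiled activated tokens are independent. All activated tokens on a line come from one round, so a closed line with $\sigma_L=0$ contains exactly one activated token, denoted $z_L$.

We maintain three kinds of numbers:

* a weight $p(x)\ge\delta/D$ for each live token;
* a lifetime $\tau(x)\ge0$ for each live main token;
* a multiplier $r_L$ for each line, with $r_L\ge1$ if $L$ is open and $r_L=0$ if it is closed.

For a live token $x$ on lines $L_1,L_2$, define
$$\begin{array}{lll}
q(x)=r_{L_1}r_{L_2}p(x),&\gamma(x)=\delta+\tau(x)&\text{if $x$ is main},\\[2pt]
q(x)=p(x),&\gamma(x)=\delta(1+r_{L_1}+r_{L_2}+K\sigma_{L_1}+K\sigma_{L_2})&\text{if $x$ is reserve}.
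\end{array}$$
Also define
$$b(x)=\log\frac{\lambda}{p(x)},\qquad d(x)=q(N(x)),\qquad c(x)=\sum_{y\in N(x)}\gamma(y)q(y),$$
$$\Phi(L)=\sum_{x\in L\text{ main}}r_{L^x}p(x)\tau(x),\qquad \Psi(Q)=\sum_{x\in Q\text{ reserve}}p(x)\big(b(x)-c(x)\big).$$

Informally, a main token is activated at rate $q(x)$, and $\log p(x)$ grows at rate at most $d(x)$. The room left for this growth is $b(x)$, so the lifetime should be at most about $b(x)/d(x)$. For a reserve token, $c(x)$ accounts in advance for all future growth.

### Invariants

After $i$ rounds we require the following.

* **(I1)** Each live main token satisfies $(\tau(x)+\delta)(d(x)+\delta\ell)\le b(x)-ih\delta\ell$.
* **(I2)** Each live reserve token satisfies $c(x)\le b(x)$.
* **(I3)** Each open line satisfies $|\Phi(L)+1/K-1/r_L|\le i\eta$.
* **(I4)** Each test set of order $a$ satisfies $p(Q)\le2|Q|/k+ia\eta$ and $\Psi(Q)\ge\delta^2\ell|Q|/k-ia\eta$.
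* **(I5)** Each activated token has at most $B$ live neighbours. Each live token has at most $i\ell^2$ activated neighbours.

Initially take $r_L=1$ and $\tau=1-1/K$, with $p=1/k$ on main tokens and $p=\delta/k$ on reserve tokens. Then
$$b(x)\ge(1-2\delta)\ell,\qquad c(x)\le(1+\delta)d(x)\le(1+\delta)^2D/k\le(1-4\delta)\ell.$$
Also $\Phi(L)=1-1/K$. So all invariants hold for $i=0$.

For any $i\le R$, (I1), (I2) and $p\ge\delta/D$ give $\delta d(x)\le b(x)\le\ell$ for each live token. Invariant (I3) gives $r_L\le2K$, and (I4) gives $p(L)\le3$. Consequently, on live tokens,
$$p\le\lambda,\quad p\le q\le4K^2p,\quad d\le\Lambda,\quad \tau+\delta\le1/\delta,\quad \gamma=O(K),\quad \sum_{y\approx x}q(y)=O(K^2).\tag{2}$$

## 5. One round

Assume the invariants hold after $i<R$ rounds. We show that they can be maintained for one more. Until Section 5.5, "live" refers to the start of the round.

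### 5.1. The experiment

Apply Lemma 6, with $2t$ in place of $t$, to the live tokens with weights $q$. Its hypotheses hold by (2), with $q_0=4K^2\lambda$.

Put $\pi(z)=\min\{h,\tau(z)\}q(z)$ for main tokens and $\pi(z)=0$ for reserve tokens. Activate each live token independently with probability $1-e^{-\pi(z)}$. Let $A$ be the set activated in this round and let $\xi_z=\mathbf 1[z\in A]$.

For a set $S$, put $M(S)=e^{\pi(S)}\mathbf 1[A\cap S=\emptyset]$. Let $\mathbb E_S$ denote expectation conditional on $A\cap S=\emptyset$, and abbreviate $\mathbb E_{N^*(x)}$ to $\mathbb E_x$. By independence, every function $f$ of $A$ satisfies
$$\mathbb E_Sf=\mathbb Ef(A\setminus S),\qquad \mathbb E_T[M(S)f]=e^{\pi(S\cap T)}\,\mathbb E_{S\cup T}f.\tag{3}$$

Define
$$p'(x)=p(x)M(N^*(x)),\qquad r'_L=r_LM(L),\qquad b'(x)=b(x)-\pi(N^*(x)).$$
Thus $b'(x)=\log(\lambda/p'(x))$ whenever $p'(x)>0$. Define $q'$ and $d'$ from $p'$ and $r'$ by the same formulas as before. They are decreasing functions of $A$. Since $\sum_{y\approx x}\pi(y)=O(hK^2)=o(1)$, each of $p',r',q'$ is at most twice its old value.

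For a live token $y$ on lines $L_1,L_2$, let $S_y=N^*(y)\cup L_1\cup L_2$. If $y$ is main, then $q'(y)=q(y)e^{\pi(y)}M(S_y)$, because $\pi(L_1\cap L_2)=\pi(y)$.

For live $x$ and $y\in N(x)$, put
$$\kappa_{xy}=\exp\big(\pi(y)+\pi(S_y\cap N^*(x))\big).$$
Since $x$ has $\tilde O(1)$ neighbours in the block of $y$,
$$0\le\kappa_{xy}-1\le2h\,q(N(y)\cap N^*(x))+\tilde O(\lambda).$$
By (3), $\mathbb E_xq'(y)\le\kappa_{xy}q(y)$ for both types of token. Lemma 6(b) therefore gives
$$\sum_{y\in N(x)}(\kappa_{xy}-1)q(y)\le3h^2,\qquad \mathbb E_xd'(x)\le d(x)+3h^2.\tag{4}$$

**New lifetimes.** For a live main token $x$, put
$$\beta_x=b'(x)-(i+1)h\delta\ell,\qquad \varphi_x=\left(\frac{\beta_x}{d'(x)+\delta\ell}-\delta\right)_+,$$
where $u_+=\max\{u,0\}$. The number $\beta_x$ is deterministic. By (I1) and $\pi(N^*(x))\le hd(x)$,
$$0<(\tau(x)+\delta-h)(d(x)+\delta\ell)\le\beta_x\le\ell.$$
Jensen's inequality and (4) give
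$$\mathbb E_x\varphi_x\ge\frac{\beta_x}{d(x)+\delta\ell+3h^2}-\delta\ge\tau(x)-h-h^2.$$
Hence there is a deterministic $\alpha_x\in[0,1]$ such that $\tau'(x):=\alpha_x\varphi_x$ satisfies
$$(\tau(x)-h)_+-h^2\le\mathbb E_x\tau'(x)\le(\tau(x)-h)_+.\tag{5}$$

The new lifetime is at most $1/\delta$ and is an increasing function of $A$. It is $1$-Lipschitz as a function of $d'(x)$, since $\beta_x\le(\delta\ell)^2$. Thus
$$\partial_zq'(y)\le2q(y)\mathbf 1[y\approx z],\qquad \partial_z\tau'(x)\le2\sum_{y\in N(x),\ y\approx z}q(y).\tag{6}$$

Define $\Phi'$ using the primed values. Define $\bar\gamma,\bar c,\bar\Psi$ using the primed values but the **old** values of $\sigma$. The change in $\sigma$ is treated in Section 5.4.

### 5.2. Expectations

Clearly $\mathbb Ep'(Q)=p(Q)$.

Let $L$ be open and let $x\in L$ be a live main token. By (3),
$$\mathbb E[r'_{L^x}p'(x)\tau'(x)]=r_{L^x}p(x)\,\mathbb E_{N^*(x)\cup L^x}\tau'(x).$$
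The neighbours of $x$ lie outside its block. So, by (3) and (6), the last conditional expectation differs from $\mathbb E_x\tau'(x)$ by at most
$$\sum_{z\in L^x}\pi(z)\partial_z\tau'(x)\le2\sum_{y\in N(x)}q(y)\,\pi(N(y)\cap L^x)=\tilde O(\lambda).$$
Now use (5) and the identity $r_{L^x}p(x)\min\{h,\tau(x)\}=\pi(x)/r_L$. Summing over $x$ gives
$$\mathbb E\Phi'(L)=\Phi(L)-\pi(L)/r_L+O(Kh^2).\tag{7}$$

Next let $x$ be a live reserve token and let $y\in N(x)$. We claim that
$$\mathbb E_x[\bar\gamma(y)q'(y)]\le\kappa_{xy}\big(\gamma(y)q(y)-\pi(y)\big).\tag{8}$$
If $y$ is main, then (3) and the monotonicity of $\tau'(y)$ show that the left side is
$$\kappa_{xy}q(y)\,\mathbb E_{N^*(x)\cup S_y}[\delta+\tau'(y)]\le\kappa_{xy}q(y)\big(\delta+\mathbb E_y\tau'(y)\big).$$
So (8) follows from (5). If $y$ is reserve, then $\bar\gamma(y)q'(y)$ is a nonnegative combination of terms $M(S)$ with $S\subseteq S_y$, and the coefficients sum to $\gamma(y)q(y)$. So (8) follows from (3) and $\pi(y)=0$.

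Summing (8) and using (4), we obtain
$$\mathbb E_x\bar c(x)\le c(x)-\pi(N(x))+O(Kh^2).$$
Since $b'(x)\ge b(x)-\pi(N(x))$, another application of (3) gives
$$\mathbb E\big[p'(x)(b'(x)-\bar c(x))\big]\ge p(x)\big(b(x)-c(x)-O(Kh^2)\big).$$
Thus every test set of order $a$ satisfies
$$\mathbb E\bar\Psi(Q)\ge\Psi(Q)-O(aKh^2).\tag{9}$$

### 5.3. Concentration

Let $f$ be $p'(Q)$ or $\bar\Psi(Q)$ for a test set of order $a$. Alternatively, let $f=\Phi'(L)$ for an open line, and put $Q=L$ and $a=1$.

Let $w_z$ be the sum of $q(x_0)\cdots q(x_{j-1})$ over all sequences of live tokens with $1\le j\le3$ and
$$x_0\in Q,\qquad x_1\in N(x_0),\qquad x_1\approx\cdots\approx x_j=z.$$
When $f=\Phi'(L)$, also allow $x_1\in L^{x_0}$.

We have $\partial_zf=\tilde O(w_z)$. Indeed, $\tau'$ and $|b'-\bar c|$ are always $\tilde O(1)$, so sequences with $j=1$ account for changes in the factors $p'(x_0)$ and $r'_{L^{x_0}}$. The remaining changes are bounded by (6) and by
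$$\partial_z\bar c(x)\le O(K)\sum_{y\in N(x)}q(y)\Big(\mathbf 1[y\approx z]+\sum_{v\in N(y),\ v\approx z}q(v)\Big).$$

Given $x_1$, there are $\tilde O(1)$ choices for $x_0$, each of weight $\tilde O(\lambda)$. Summing first over $x_0$ and then using (2) gives $w_z=\tilde O(\lambda)$. Summing in the opposite order gives
$$\sum_z\pi(z)w_z=\tilde O(q(Q))=\tilde O(a).$$
Lemma 4 now yields
$$\mathbb P(|f-\mathbb Ef|\ge ah^2)\le2\exp\big(-aD^{\delta}/\ell^{O(1)}\big)\le e^{-a\ell^2}.\tag{10}$$

### 5.4. Newly spoiled tokens

Fix a line $L$. For each line $J$, put $m_J=\sum_{x\in L}p(x)\,p(N(x)\cap J)$. Then $m_J=\tilde O(\lambda)$ and $\sum_Jm_J\le6\Lambda$.

A token activated in an earlier round can now be spoiled only by a neighbour, since its lines contain no live main tokens. Hence $\sum_Jm_J(\sigma'_J-\sigma_J)\le Y_L$, where $\sigma'$ denotes the new values and
$$Y_L=\sum_{J\text{ open}}m_J\sum_{z\in J}\ \sum_{z'\approx z,\ z'\ne z}\xi_z\xi_{z'}+\sum_{J\text{ closed},\ \sigma_J=0}m_J\sum_{z'\in N(z_J)}\xi_{z'}.$$
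Here open and closed refer to the start of the round.

By (2) and (I5), $\mathbb EY_L=O(\Lambda h^2K^4)$, and every monomial of $Y_L$ has coefficient $\tilde O(\lambda)$. Also $\sum_{z'\approx z}\pi(z')\le1$. Setting $O(\ell^2)$ variables to $1$ therefore raises the expectation by only $\tilde O(\lambda)$. By Lemma 5 with $s=\lceil\ell^2\rceil$,
$$Y_L=O(\Lambda h^2K^4)\tag{11}$$
except with probability at most $e^{-\ell^2}$.

Replacing $\sigma$ by $\sigma'$ can only lower each term $p'(x)(b'(x)-\bar c(x))$. The total decrease over the reserve tokens of $L$ is at most $2KY_L$. So if (11) holds for all lines, the decrease in $\bar\Psi(Q)$ is $O(a\Lambda h^2K^5)=o(a\eta)$ for every test set of order $a$.

### 5.5. Restoring the invariants

For each live $x$, we have $\mathbb P(|A\cap N(x)|>\ell^2)\le\pi(N(x))^{\ell^2}\le e^{-\ell^2}$. By the local lemma, choose $A$ avoiding these events, the events in (10), and all failures of (11).

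Adopt the primed values, including $\sigma'$, and let $c'$ be the resulting value of $c$. Simultaneously discard:

* all tokens with $p'=0$;
* all main tokens that lie on a closed line or have $\tau'=0$;
* all reserve tokens with $c'>b'$.

Surviving tokens have $p'\ge p\ge\delta/D$. Discarding can only decrease $d$, $c$ and $p(Q)$. It can only increase $\Psi(Q)$, since the removed terms are nonpositive. It leaves $\Phi'(L)$ unchanged for lines that remain open. We check the invariants in turn.

**(I1)** A surviving main token has $0<\tau'(x)\le\varphi_x$, so $(\tau'(x)+\delta)(d'(x)+\delta\ell)\le\beta_x$.

**(I2)** This holds by the discarding rule.

**(I3)** If $L$ remains open, then
$$1/r'_L=e^{-\pi(L)}/r_L=1/r_L-\pi(L)/r_L+O(h^2K^4).$$
By (7) and (10), $\Phi(L)-1/r_L$ changes by $O(h^2K^4)\le\eta$.

**(I4)** This follows from $\mathbb Ep'(Q)=p(Q)$, (9), (10) and Section 5.4.

**(I5)** If $z\in A$ has a surviving neighbour $x$, then $z\in N(x)\setminus N^*(x)$. By Lemma 6(a), there are fewer than $B$ such $x$. The second assertion follows from the choice of $A$.

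This completes the induction.

## 6. Completing the decomposition

After $R$ rounds, (I1) shows that no main token is live. Thus $\Phi=0$, and (I3) gives $r_L\ge K/2$ for every open line.

Let $Z$ be the set of unspoiled activated tokens. It is independent and meets each line at most once. Call a line *uncovered* if it misses $Z$. Such a line is open or has $\sigma_L=1$, so its live tokens have $\gamma\ge\delta K/2$. By (I2), every live $x$ satisfies
$$p\big(\{y\in N(x):y\text{ lies on an uncovered line}\}\big)\le2\Lambda/K.\tag{12}$$
Since $b-c\le\ell$, (I4) gives, for each test set of order $a$,
$$\delta^2|Q|/k-a/K\le p(Q)\le2|Q|/k+a/K.\tag{13}$$

### 6.1. Releasing some tokens

Put $\zeta=\ell^{-7}$ and $\nu=1/(KB)$, so that $\zeta^2=1/K$. Independently, put each live token into a set $W$ with probability $\nu$, and *mark* each token of $Z$ with probability $\zeta$. Let $\xi_x$ and $\omega_z$ be the respective indicators, and put $\hat p(x)=p(x)\xi_x/\nu$.

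Let $Z^*$ consist of the unmarked tokens of $Z$ with no neighbour in $W$. A line is *free* if it misses $Z^*$. A token of $W$ is *usable* if both its lines are free. Let $u(L)$ be the $\hat p$-weight of the usable tokens on $L$.

**Claim.** *The choices can be made so that:*

*(a) each test set of order $a$ satisfies $\delta^2|Q|/k-2a/K\le\hat p(Q)\le2|Q|/k+2a/K$;*

*(b) each free line satisfies $u(L)\ge\delta^2\zeta/2$;*

*(c) the usable neighbours of each live token have total $\hat p$-weight $O(\ell^{-13})$.*

*Proof.* We have $p(x)/\nu=\tilde O(\lambda)$ and $\mathbb E\hat p(Q)=p(Q)=O(a)$. By (13) and Lemma 4, (a) fails for a given $Q$ with probability at most $e^{-a\ell^2}$.

For (b), fix any line $L$. Sum $\hat p(x)$ over those $x\in L$ for which $L^x$ is uncovered or contains a marked token. The summands are independent, since distinct parallel lines share no token. The mean is at least $\zeta p(L)\ge\zeta(\delta^2-1/K)$. By Lemma 4, the sum is at least $\delta^2\zeta/2$ except with probability at most $e^{-\ell^2}$. If $L$ is free, this sum is at most $u(L)$.

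For (c), fix a live $x$. Call $y\in N(x)$ *ordinary* if its two lines contain distinct tokens $z_1,z_2$ of $Z$. In that case put
$$g_y=\omega_{z_1}\omega_{z_2}+\sum_{v\in N(z_1)\cup N(z_2)}\xi_v,$$
and otherwise put $g_y=1$. The weight in (c) is at most the polynomial $Y=\sum_{y\in N(x)}\hat p(y)g_y$, which has degree at most $3$.

A neighbour that is not ordinary either lies on an uncovered line or shares its cell with an activated neighbour of $x$. By (12) and (I5), these neighbours have total $p$-weight $O(\ell/K)$. For ordinary $y$, the variable $g_y$ is independent of $\xi_y$ and has mean at most $\zeta^2+2B\nu=3/K$. Thus $\mathbb EY=O(\ell/K)$.

The variable belonging to a token $v$ occurs in the summand for $y$ only if the block of $y$ contains $v$ or, for live $v$, an activated neighbour of $v$. By (I5) and the local degree bound, each variable therefore occurs in $\tilde O(1)$ summands. Every summand is always $\tilde O(\lambda)$. So setting $O(\ell^2)$ variables to $1$ raises the expectation by $\tilde O(\lambda)$. Lemma 5 gives $Y=O(\ell/K)=O(\ell^{-13})$ except with probability at most $e^{-\ell^2}$.

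The local lemma completes the proof. ∎

Fix such a choice.

### 6.2. Matching the free lines

Each block has equally many free rows and free columns, say $n$ of each. A *Hall rectangle* is a subgrid $T=\mathcal I\times\mathcal J$ formed by free rows and free columns with $|\mathcal I|+|\mathcal J|=n+1$. By Hall's theorem, a set of usable tokens meeting every Hall rectangle contains a perfect matching between the free rows and the free columns.

Consider a Hall rectangle $T$. By symmetry, suppose $a=|\mathcal I|\le|\mathcal J|$. By (b),
$$U_T:=\sum_{L\in\mathcal I}u(L)\ge\delta^2\zeta a/2.$$
Exactly $a-1$ free columns lie outside $\mathcal J$. So the usable tokens on rows of $\mathcal I$ outside $T$ lie in a test set of order $a$. Also, $T$ contains a test set of order $a$ with $a^2$ cells. By (a),
$$U_T-\hat p(T)\le2a^2/k+2a/K,\qquad \hat p(T)\ge\delta^2a^2/k-2a/K.$$
Hence $U_T\le(1+2/\delta^2)\hat p(T)+O(a/K)$. Since $a/K=a\zeta^2=o(U_T)$,
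$$\hat p(T)\ge\delta^2U_T/4.\tag{14}$$

Form $X$ by including each usable token $x$ independently with probability $\ell^{12}\hat p(x)$, which is less than $1$. All tokens of $W$ in $T$ are usable. By (14) and the Chernoff bound,
$$|X\cap T|\ge\delta^2\ell^{12}U_T/8\tag{15}$$
except with probability $\exp(-\Omega(a\ell^5))$. A block has at most $2k^{2a}$ Hall rectangles with shorter side $a$.

For a free line $L$, let $C_L$ count the adjacent pairs $(x,y)$ of tokens in $X$ with $x\in L$. By (c), each usable token has $O(1/\ell)$ neighbours in $X$ in expectation. Even after forcing $O(\ell^2)$ tokens into $X$, the expectation of $C_L$ is therefore
$$O(\ell^{11}u(L))+O(\ell^4)=O(\ell^{11}u(L)),$$
where the last step uses (b). By Lemma 5,
$$C_L=O(\ell^{11}u(L))\tag{16}$$
except with probability at most $e^{-\ell^2}$.

By the local lemma, choose $X$ satisfying (15) and (16) everywhere. Let $X^*$ consist of the tokens of $X$ with no neighbour in $X$. By (16), passing to $X^*$ removes only $O(\ell^{11}U_T)$ tokens from a Hall rectangle $T$. By (15), $X^*$ still meets every Hall rectangle. So in each block it contains a perfect matching between the free rows and the free columns.

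These matchings, together with $Z^*$, meet every line exactly once. Their union is independent, because $X^*$ and $Z^*$ are independent and no token of $Z^*$ has a neighbour in $W\supseteq X^*$. This proves Proposition 3, and hence Theorem 1. ∎
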